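\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\SBW{S_{\rm BW}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}

\begin{document}
\title{Entanglement across a smeared horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divergence of black hole entropy at the horizon has been attributed to
position/momentum uncertainty, and 't Hooft's brick wall has been read as a
smearing of the horizon. We make this quantitative for a free scalar field.
The horizon is smeared by leaving a layer of half-width $a$ unobserved, with
no boundary condition imposed. In the near-horizon geometry we find the exact
spectrum of the uncertainties that correlate the two sides, and with it the
logarithmic negativity. We then prove that the entanglement cost lies between
the entropies of brick walls at proper distances $\sqrt2\,a$ and $a/2$, for
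every positive mass, every width and every dimension. In two dimensions the
second wall gives the cost to within $0.011$ as $a\to0$. For the
Hartle--Hawking state of a Schwarzschild black hole the same bounds hold at
leading order in $a$, which gives an area law with explicit constants.
\end{abstract}

\section{Introduction}

A quantum field near a black hole can be assigned an entropy in two ways. One
can measure its entanglement across the horizon \cite{BKLS,Srednicki}, or one
can count its thermally excited states outside a reflecting ``brick wall''
\cite{tHooft}. Both answers scale with area, and both are infinite without a
cutoff. They are hard to compare because the wall changes the theory: it puts
a mirror where a falling observer should find nothing.

Kupferman \cite{Kupferman} and Brustein and Kupferman \cite{BK} argued that
the divergence comes from position/momentum uncertainty at a sharp boundary,
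and that the wall cures it by smearing that boundary. A fuzzy boundary had
been suggested earlier by Bekenstein \cite{Bekenstein}. The evidence in
\cite{Kupferman} is the energy of a particle seen through a window function,
together with a change of variable in 't Hooft's integral. The entanglement of
the smeared horizon is not calculated there, so the two entropies are not
actually compared.

Here we compare them. Let $E(a)$ be the entanglement cost between the parts of
a free scalar field that lie farther than $a$ from the horizon, on its two
sides. Let $\SBW(h)$ be the entropy at the Hawking temperature outside a wall
at proper distance $h$. In the near-horizon geometry, of any dimension, we
prove that
\be
\SBW(\sqrt2\,a)\ \le\ E(a)\ \le\ \SBW(a/2)\qquad\mbox{for all }a>0 .
\label{main}
\ee
The lower bound is an uncertainty relation, and it applies to every way of
smoothing the horizon within the layer. In $1+1$ dimensions both $E(a)$ and
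$\SBW(a/2)$ grow like $\frac16\ln(1/ma)$, and we show that
\be
\limsup_{a\to0}\,[\SBW(a/2)-E(a)]\le\frac{\zeta(3)}{120}<0.011 .
\label{main2}
\ee
For a Schwarzschild black hole of area $\cA$ we prove
\be
\frac\sigma2\le\sigma_-\le\liminf_{a\to0}\frac{a^2E(a)}{\cA}
\le\limsup_{a\to0}\frac{a^2E(a)}{\cA}\le\sigma_+\le4\sigma ,
\qquad \sigma=\lim_{h\to0}\frac{h^2\SBW(h)}{\cA},
\label{main3}
\ee
where $\sigma$ and $\sigma_\pm$ are the finite pure numbers given in
(\ref{sigmas}), and $\sigma_->3\times10^{-5}$. These results rest on an exact
solution for the uncertainties across the layer, equation (\ref{spectrum}),
which also gives the logarithmic negativity in closed form.

We begin with earlier work and the definitions of the two entropies. Next we
bound the entanglement of finitely many oscillators by their position and
momentum fluctuations, and then compute these fluctuations for the field. The
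resulting frequencies are compared one by one with those of the brick wall.
Finally we pass to the Schwarzschild metric.

\section{Entropy at a smeared horizon}

For a sharp horizon the reduced state is thermal \cite{BW,KS}, so entanglement
entropy and thermal entropy agree formally. Mukohyama \cite{Mukohyama} argued
that the brick wall gives the maximal entanglement entropy. Once a layer is
left out, the state of the two sides is mixed and a mixed-state measure is
needed. The closest rigorous results known to us are those of Hollands and
Sanders \cite{HS} for the relative entropy of entanglement across a corridor.
They found a lower bound of area form for conformal fields, and an upper bound
for the Dirac field which exceeds the area law by a logarithm. The constants
were not evaluated, and the black hole case was left as an expectation.

For the scalar field, the most entangled modes and upper bounds on the
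entanglement of formation have been studied numerically on a lattice
\cite{KB,GK}. The negativity is known exactly for massless fields in $1+1$
dimensions \cite{Arias,Pye}. For a massive field it has been studied by
continuing form factor expansions in the number of replicas \cite{BCD,BC}. The
massive case is the one needed here, because momentum along the horizon acts
as a mass.

Near a large black hole we take spacetime to be $\mathbb R^{1,1}\times\Sigma$,
with $\Sigma$ compact and the field in its vacuum. Expanding in modes on
$\Sigma$ gives independent $1+1$ dimensional fields, whose masses $m_k$ we
assume to be positive. At $t=0$ the horizon is at $x=0$, and the observed
regions are $A=\{x>a\}$ and $B=\{x<-a\}$.

A \emph{window} is a real smooth function $f$ with compact support in $A$, and
$\check f$ is its mirror image in $B$. An $n$-dimensional space $\cF$ of
windows selects $n$ oscillators on each side, namely the field $\phi$ and its
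momentum $\Pi$ smeared with these windows and their images. Let $\rho_\cF$ be
their state. We define
\be
E(a)=\sup_{\cF}E_C(\rho_\cF),
\ee
where the entanglement cost $E_C$ is the least entanglement entropy per copy
from which the state can be prepared by local operations and classical
communication. For a pure state it is the entanglement entropy. We use natural
logarithms.

This quantity bounds every smoothing from below. Suppose the Hilbert space is
factorized in any way such that the fields in $A$ act on one factor and those
in $B$ on the other. Each $\rho_\cF$ then arises by local partial traces, so
the entanglement entropy of the factorization is at least $E(a)$.

We measure frequency in units of the surface gravity, so the Hawking
temperature is $1/2\pi$. An oscillator has entropy
\be
s(\omega)=\frac{2\pi\omega}{e^{2\pi\omega}-1}-\ln(1-e^{-2\pi\omega}),\qquad
s'(\omega)=-\frac{\pi^2\omega}{\sinh^2\pi\omega},
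\ee
which is decreasing and convex. Let $\Omega_j(z)^2$, $j=1,2,\dots$, be the
Dirichlet eigenvalues of $-\partial_y^2+z^2e^{2y}$ on $y>0$. The frequencies
outside a wall at distance $h$ are $\Omega_j(m_kh)$, and
\be
\SBW(h)=\sum_{k,j}s\big(\Omega_j(m_kh)\big).
\ee
This is the exact mode sum. Its WKB approximation, used in \cite{tHooft}, is
considerably larger \cite{LOY}.

\section{Quantum mechanical treatment}

Take $n$ oscillators $(x_j,p_j)$ on one side and $n$ oscillators
$(x_j',p_j')$ on the other, and put
\be
\delta_j=\tfrac12\left[\Delta(x_j-x_j')^2+\Delta(p_j+p_j')^2\right].
\ee
Without entanglement the uncertainty principle gives $\delta_j\ge1$
\cite{Duan}. A two-mode squeezed state whose halves are thermal with frequency
$\omega$ has $\delta=\tanh(\pi\omega/2)$ and entanglement entropy $s(\omega)$.
We therefore define the non-increasing function
\be
F\big(\tanh\tfrac{\pi\omega}2\big)=s(\omega),\qquad F(\delta)=0\ \mbox{ for }\delta\ge1 .
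\ee

We use two known theorems. Giedke \emph{et al} \cite{Giedke} proved that a
pure state of one pair has entanglement entropy at least $F(\delta)$. Gao and
Adesso \cite[Theorem 1]{GA} proved that a state with finite second moments and
covariance matrix $V$ satisfies $E_C\ge G(V)\ge\sum_jG(V_j)$. Here $V_j$ is
the covariance of the $j$th pair, and $G(V)$ is the least entanglement entropy
of a pure Gaussian state with covariance at most $V$. Together they give
\be
E_C\ge\sum_jF(\delta_j).
\label{epr}
\ee

The problem is thus to choose the best pairs. Define the quadratic forms
\be
X_\pm(f)=\big\langle(\phi(f)\pm\phi(\check f))^2\big\rangle,\qquad
P_\pm(g)=\big\langle(\Pi(g)\pm\Pi(\check g))^2\big\rangle .
\ee
In an orthonormal basis of $\cF$ they are positive matrices. Let
$\nu_j(\cF)^2$ be the eigenvalues of $X_-P_+$ in increasing order. There are
bases with $\int f_ig_j=\delta_{ij}$ in which $X_-$ and $P_+$ are both
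diagonal with entries $\nu_j(\cF)$. The oscillators $(\phi(f_j),\Pi(g_j))$ and
their images then have $\delta_j=\nu_j(\cF)$. The number of $\nu_j(\cF)$ below
$\nu$ is the index, that is the number of negative directions, of the form
\be
X_-(f)+P_+(g)-2\nu\int fg
\label{form}
\ee
on $\cF\times\cF$. Hence $\nu_j(\cF)$ decreases as $\cF$ grows. We call its
infimum $\nu_j$.

For an upper bound we use a Gaussian decomposition \cite{Wolf}, of the kind
obtained by measuring the unobserved field \cite{KB}. By reflection and time
reversal symmetry, $X_\pm$ and $P_\pm$ determine the whole covariance of
$\rho_\cF$. The uncertainty principle gives $X_\pm\ge P_\pm^{-1}$. So
$\rho_\cF$ is obtained by random displacements, which are local operations,
from the pure Gaussian state in which $X_\pm$ is replaced by $P_\pm^{-1}$.
One change of windows, the same on both sides, diagonalizes $P_+$ and $P_-$
together. The pure state then becomes a product of two-mode squeezed states.
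Their uncertainties $\hat\nu_j(\cF)$ are the square roots of the eigenvalues
of $P_+$ relative to $P_-$; we shall see that $P_+\le P_-$. These also
decrease with $\cF$, to limits $\hat\nu_j$. We have shown that
\be
\sum_jF(\nu_j)\le E(a)\le\sum_jF(\hat\nu_j).
\label{sandwich}
\ee

\section{Field theory treatment}

The four forms are diagonal in the modes on $\Sigma$, so both sides of
(\ref{sandwich}) are sums over these modes. It is enough to treat one field of
mass $m$ in $1+1$ dimensions. We put $q=ma$.

Write the momentum as $m\sinh\theta$ and let
$\Phi_f(\theta)=\int dx\,f(x)e^{im(x-a)\sinh\theta}$. The vacuum two-point
functions give
\begin{align}
X_\pm(f)&=\int\frac{d\theta}{2\pi}\left(|\Phi_f|^2\pm e^{2iq\sinh\theta}\Phi_f^2\right),\nonumber\\
P_\pm(g)&=\int\frac{d\theta}{2\pi}\,m^2\cosh^2\theta\left(|\Phi_g|^2\pm e^{2iq\sinh\theta}\Phi_g^2\right).
\end{align}
Since windows are supported in $x>a$, these functions are analytic and rapidly
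decreasing for $0\le{\rm Im}\,\theta\le\pi$. Set
\be
\chi(\theta)=\Phi_f(\theta+\tfrac{i\pi}2),\qquad
\eta(\theta)=m\sinh\theta\;\Phi_g(\theta+\tfrac{i\pi}2).
\ee
Then $\chi$ is real and even, and $\eta$ is real and odd. With
$p=-i\partial_\theta$ we have $\Phi_f=e^{\pi p/2}\chi$ and
$m\cosh\theta\,\Phi_g=ie^{\pi p/2}\eta$. Shifting the contour of the second
term in each integral by $i\pi/2$, and writing $D=e^{-2q\cosh\theta}$, we find
in $L^2(d\theta/2\pi)$
\begin{align}
X_\pm(f)&=\langle\chi,(\cosh\pi p\pm D)\chi\rangle,\qquad
P_\pm(g)=\langle\eta,(\cosh\pi p\mp D)\eta\rangle,\nonumber\\
\int fg&=\langle\chi,\sinh\pi p\;i\eta\rangle .
\end{align}
In particular $X_-\le X_+$ and $P_+\le P_-$. For $\psi=\chi+i\eta$ the form
(\ref{form}) becomes
\be
\langle\psi,(\cosh\pi p-\nu\sinh\pi p-D)\psi\rangle .
\label{form2}
\ee

The functions $\psi$ so obtained are dense, in the norm defined by
$\cosh\pi p$, among all functions with $\psi(-\theta)=\overline{\psi(\theta)}$.
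To see this, take any real even $\chi$ whose Fourier transform is smooth with
compact support. Then $\chi(\theta-i\pi/2)$ is bounded in the strip and
symmetric under $\theta\to i\pi-\theta$. It is therefore a bounded analytic
function of $m\sinh\theta$ in the upper half plane. By the Paley--Wiener
theorem it is the transform of a distribution supported in $x\ge a$.
Translating, smoothing and truncating this distribution gives windows that
converge in norm. The same argument applies to
$i\eta(\theta-i\pi/2)/m\cosh\theta$. The form (\ref{form2}) is invariant under
$\psi(\theta)\to\overline{\psi(-\theta)}$, so we may compute its index on all
complex $\psi$.

Now let $\nu=\tanh(\pi\omega/2)$. Then
\be
\cosh\pi p-\nu\sinh\pi p=\frac{\cosh\pi(p-\omega/2)}{\cosh(\pi\omega/2)} .
\ee
The substitution $\psi\to e^{i\omega\theta/2}\psi$ removes the shift in $p$
and leaves $D$ unchanged. So the index is that of
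$\cosh\pi p-\cosh(\pi\omega/2)D$. This is the number of eigenvalues above
$1/\cosh(\pi\omega/2)$ of the positive trace class operator
$\cK=D^{1/2}(\cosh\pi p)^{-1}D^{1/2}$, whose kernel is
\be
\cK(\theta,\theta')=\frac{e^{-q\cosh\theta-q\cosh\theta'}}{2\pi\cosh\frac12(\theta-\theta')}.
\ee
If $\kappa_1\ge\kappa_2\ge\dots$ are its eigenvalues, we conclude that
$\nu_j=(1-\kappa_j^2)^{1/2}$.

This kernel is familiar from the Painlev\'e III equation \cite{MTW,Zam}. Its
relation to Mathieu's equation is also known \cite{FG}, and we derive the form
we need. Put $b=q^2/4$, and let $\lambda_1<\lambda_2<\dots$ be the eigenvalues
of
\be
H=-\partial_\theta^2+2b\cosh2\theta
\ee
on the line. They exceed $2b$. Differentiation shows that
$(H_\theta-H_{\theta'})\cK(\theta,\theta')=0$, so each eigenfunction $u$ of
$H$ satisfies $\cK u=\kappa u$ for some $\kappa$. This says that $\cosh\pi p$
maps $\kappa e^{q\cosh\theta}u$ to $e^{-q\cosh\theta}u$. Since $u$ is entire,
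\be
\kappa\,[u(\theta+i\pi)+u(\theta-i\pi)]=2u(\theta).
\ee
Along $\theta=i\beta$ the eigenvalue equation is
\be
u''=(\lambda-2b\cos2\beta)\,u .
\label{hill}
\ee
Let $2\cosh\pi\gamma(\lambda)$ be the trace of its monodromy over the period
$\pi$. The coefficient in (\ref{hill}) is positive, so $\gamma$ is positive and
increases with $\lambda$. The bracket above equals
$2\cosh(\pi\gamma)\,u(\theta)$. Hence $\kappa_j=1/\cosh\pi\gamma(\lambda_j)$,
and the uncertainties are exactly
\be
\nu_j=\sqrt{1-\kappa_j^2}=\tanh\frac{\pi\omega_j}2,\qquad
\omega_j=2\gamma(\lambda_j).
\label{spectrum}
\ee

The same spectrum determines $\hat\nu_j$. The form $P_\pm(g)$ is the least
value of $\int(|\nabla u|^2+m^2u^2)$ over the Euclidean quarter plane
$x,\tau>0$, where $u=g$ on $\tau=0$. On the axis $x=0$, $u$ is free for $P_+$
and vanishes for $P_-$. In the coordinates $x+i\tau=a\cosh(\mu+i\beta)$ the
integral is
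\be
\cE(u)=\int_0^\infty\!d\mu\int_0^{\pi/2}\!d\beta\,\big(u_\mu^2+u_\beta^2+Wu^2\big),
\qquad W=q^2(\sinh^2\mu+\sin^2\beta).
\label{energy}
\ee
The region $A$ is $\beta=0$ and the axis is $\beta=\pi/2$. The unobserved
layer is $\mu=0$, and $u$ vanishes there.

Since $W=2b\cosh2\mu-2b\cos2\beta$, the odd eigenfunctions of $H$ diagonalize
both $P_+$ and $P_-$. The diagonal entries are $Z_\pm=-y_\pm'(0)$, where
$y_\pm$ solves (\ref{hill}) with $\lambda=\lambda_{2j}$ and $y_\pm(0)=1$, and
is even or odd about $\pi/2$. The monodromy takes $(1,-Z_\pm)$ to
$\pm(1,Z_\pm)$, so half its trace is $(Z_-+Z_+)/(Z_--Z_+)$. This gives
$\hat\nu_j^2=Z_+/Z_-=\tanh^2(\pi\gamma(\lambda_{2j})/2)$. Thus
(\ref{sandwich}) reads
\be
\sum_js(\omega_j)\le E(a)\le\sum_js(\omega_{2j}/2).
\label{thermal}
\ee
Each side is the entropy of a discrete set of oscillators at the Hawking
temperature, although no wall has been introduced.

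Equation (\ref{spectrum}) also gives the logarithmic negativity $E_N$, again
defined as a supremum over $\cF$. For a Gaussian state it is $-\sum\ln\nu$
over the symplectic eigenvalues $\nu<1$ of the partial transpose \cite{VW}.
Transposition pairs $X_-$ with $P_+$ and $X_+$ with $P_-$. The second pair
does not contribute, since $X_+\ge X_-\ge P_-^{-1}$. Therefore
\be
E_N=\sum_j\ln\coth\frac{\pi\omega_j}2=-\tfrac12\ln\det(1-\cK^2).
\label{neg}
\ee
For large $q$ this behaves as $\frac12{\rm Tr}\,\cK^2\sim e^{-4q}/8\pi q$,
which is twice the leading term obtained in \cite{BCD}. The difference can be
traced to the replica continuation. For even $n$ each $\nu_j$ contributes the
factor $[(\frac{1+\nu_j}2)^n-(\frac{1-\nu_j}2)^n]^{-1}$ to the $n$th moment of
the partial transpose. The second term is of order $\kappa_j^{2n}$. It is
absent from the two-particle contribution at $n\ge2$, but it doubles that
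contribution at $n=1$.

\section{Statistical mechanics comparison}

We now prove that, for every $j$ and $q$,
\be
\Omega_j(q/2)\le\tfrac12\,\omega_{2j}(q),\qquad
\omega_j(q)\le\Omega_j(\sqrt2\,q).
\label{modes}
\ee
Inserting these in (\ref{thermal}) and summing over the modes on $\Sigma$
gives (\ref{main}).

First we estimate $\gamma$. As $v=\lambda-2b\cos2\beta$ is positive, the
monodromy matrix has positive entries. There is then a solution of
(\ref{hill}) for which $w=u'/u$ is positive and periodic, with mean
$\overline w=\gamma$. Averaging $w'+w^2=v$, and the same equation divided by
$w$, gives $\overline{w^2}=\lambda$ and $\overline{v/w}=\gamma$. By the
Cauchy--Schwarz inequality, $(\overline{\sqrt v})^2\le\gamma^2\le\lambda$.
For $0\le t\le1$ the mean of $\sqrt{1-t\cos2\beta}$ is
$1-\sum_{n\ge1}c_nt^{2n}$, with $c_n>0$ and $\sum c_n=1-2\sqrt2/\pi<1/8$. Its
square is therefore at least $1-t^2/4$. Taking $t=2b/\lambda$,
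\be
\lambda-b^2/\lambda\le\gamma(\lambda)^2\le\lambda .
\label{gamma}
\ee

Let $\Lambda(t)$ be the $j$th Dirichlet eigenvalue of
$-\partial_y^2+be^{2y}+tbe^{-2y}$ on $y>0$. Then $\Lambda(0)=\Omega_j(q/2)^2$
and $\Lambda(1)=\lambda_{2j}$. First order perturbation theory and Jensen's
inequality give
\be
\Lambda'=b\langle e^{-2y}\rangle\ge\frac{b}{\langle e^{2y}\rangle}\ge\frac{b^2}\Lambda .
\ee
So $\Omega_j(q/2)^4\le\lambda_{2j}^2-2b^2\le(\lambda_{2j}-b^2/\lambda_{2j})^2$.
With (\ref{gamma}) this is the first inequality in (\ref{modes}).

For the second we need an exact version of 't Hooft's phase integral. The
product formula for Bessel functions \cite[10.31.3]{DLMF} gives, for real $p$,
\be
Q(p,z)\equiv|\Gamma(1+ip)I_{ip}(z)|^2
=\sum_{k\ge0}\binom{2k}{k}\frac{(z^2/4)^k}{\prod_{n=1}^k(n^2+p^2)} .
\ee
The Wronskian shows that $z\partial_z\arg I_{ip}=p/Q$. The solution
$K_{ip}(z)$ that decays at infinity is thus proportional to
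$\sqrt Q\sin\alpha$, where
\be
\alpha(p,z)=p\int_z^\infty\frac{dz'}{z'\,Q(p,z')} .
\ee
Counting zeros, $\Omega_j(z)$ is determined by $\alpha(\Omega_j,z)=j\pi$.
Term by term, $Q$ increases with $z$, decreases with $p>0$, and satisfies
$Q(2p,2z)\ge Q(p,z)$. Hence $\alpha/p$ increases with $p$, and
\be
\alpha(2p,2z)\le2\alpha(p,z).
\label{double}
\ee

Let $p_j(z)^2$ be the eigenvalues of $-\partial_y^2+z^2e^{2|y|}$ on the whole
line. For even $j$ the eigenfunction vanishes at $y=0$, and
$\alpha(p_j,z)=j\pi/2$. For odd $j$ its derivative vanishes there, which means
$\tan\alpha=2p/(z\partial_zQ)>0$. It also has $(j-1)/2$ zeros in $y>0$, so
$\alpha$ lies between $(j-1)\pi/2$ and $j\pi/2$. In both cases
\be
2\alpha(p_j(z),z)\le j\pi .
\label{count}
\ee
By (\ref{double}) it follows that $2p_j(z)\le\Omega_j(2z)$. Finally,
$\cosh2y\le e^{2|y|}$ gives $\lambda_j\le p_j(q/\sqrt2)^2$, and so
\be
\omega_j\le2\sqrt{\lambda_j}\le2p_j(q/\sqrt2)\le\Omega_j(\sqrt2\,q).
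\ee
This completes the proof of (\ref{main}).

For a thin layer we can do better. Put
$\ell=\lim_{p\to0}\alpha/p=K_0(z)/I_0(z)$. For $p>p'$ the difference
$\alpha(p,z)/p-\alpha(p',z)/p'$ is the integral of a positive function, so it
is bounded by its limit as $z\to0$. In that limit
$\alpha=p\ln(2/z)+\arg\Gamma(1+ip)+o(1)$. With $\gamma_E$ Euler's constant,
\be
\arg\Gamma(1+ip)=-\gamma_Ep+\sum_{n\ge1}\Big(\frac pn-\arctan\frac pn\Big).
\ee
Using $t-\arctan t\le t^3/3$ and $2\arctan(t/2)-\arctan t\le t^3/4$, we obtain
\be
0\le\alpha(p,z)-p\ell\le\tfrac13\zeta(3)p^3,\qquad
0\le\alpha(p,z)-2\alpha(p/2,z)\le\tfrac14\zeta(3)p^3 .
\label{phase}
\ee
The first estimate and $\Omega_j(z)>z$ show that
\be
\sum_js(\Omega_j(z))\le\frac1\pi\int_z^\infty|s'(p)|\,\alpha(p,z)\,dp
\le C(1+|\ln z|)e^{-z},
\label{finite}
\ee
so all our sums converge. Here and below $C$ denotes a constant that may
change from line to line.

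Now take $z=q/2$ and $\Omega_j=\Omega_j(z)$. From $2\cosh2y\le e^{2|y|}+1$ we
have
\be
\omega_j^2\le4p_j(z)^2+q^2 .
\label{fine}
\ee
Define $\tilde\omega_j\ge\Omega_j$ by $2\alpha(\tilde\omega_j/2,z)=j\pi$. Then
(\ref{count}) and (\ref{fine}) give $\omega_j\le\tilde\omega_j+q$. Since
$\alpha/p$ is increasing,
\be
\frac{\tilde\omega_j}{\Omega_j}\le\frac{\alpha(\Omega_j,z)}{2\alpha(\Omega_j/2,z)}
\le1+\frac{\zeta(3)\Omega_j^2}{4\ell}.
\ee
For a single field in $1+1$ dimensions, convexity of $s$ now yields
\be
\SBW(a/2)-E(a)\le\sum_j|s'(\Omega_j)|\left(q+\frac{\zeta(3)\Omega_j^3}{4\ell}\right).
\ee
As $q\to0$ we have $\ell\sim\ln(1/q)$. By (\ref{phase}), the number of
$\Omega_j$ below $\omega$ is $\ell\omega/\pi+O(1+\omega^3)$, and those below
$1$ exceed $j/C\ell$. The first term is therefore $O(q\ell\ln\ell)$ and tends
to zero. The second tends to
\be
\frac{\zeta(3)}{4\pi}\int_0^\infty\omega^3|s'(\omega)|\,d\omega=\frac{\zeta(3)}{120},
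\ee
which proves (\ref{main2}). The same count gives
$\SBW(a/2)\sim(\ell/\pi)\int_0^\infty s\,d\omega=\ell/6$.

In four dimensions the relevant numbers will be
\begin{gather}
\sigma_-=\int_0^\infty\frac{q\,dq}{2\pi}\sum_js(\omega_j(q)),\qquad
\sigma_+=\int_0^\infty\frac{q\,dq}{2\pi}\sum_js\big(\tfrac12\omega_{2j}(q)\big),\nonumber\\
\sigma=\int_0^\infty\frac{z\,dz}{2\pi}\sum_js(\Omega_j(z)).
\label{sigmas}
\end{gather}
By (\ref{thermal}), (\ref{modes}) and (\ref{finite}),
$\sigma/2\le\sigma_-\le\sigma_+\le4\sigma<\infty$.

To put a number on $\sigma_-$, let $q_0=4e^{-\gamma_E}$ and $L=\ln(q_0/q)$ for
$q<q_0$. The series for $K_0$ shows that $\ell\ge L$ at $z=q/2$. Then
(\ref{count}), (\ref{phase}) and (\ref{fine}) give
$\omega_1^2\le\pi^2/L^2+q^2$. As $qL\le q_0/e$, this implies
$\omega_1\le1.04\,\pi/L$. Using $s(\omega)\ge2\pi\omega e^{-2\pi\omega}$ and
writing $c_0=2.08\,\pi^2$,
\be
\sigma_-\ge\frac{q_0^2}{2\pi}\int_0^\infty\frac{c_0}L\,e^{-2L-c_0/L}\,dL
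=\frac{q_0^2c_0}{\pi}K_0(\sqrt{8c_0})>3\times10^{-5}.
\ee

\section{Schwarzschild calculation}

We turn to a black hole of mass $M$ and a field of mass $m\ge0$. As in
\cite{tHooft}, a Dirichlet condition at a fixed outer radius serves as
infrared cutoff. The coordinate
\be
R=4M\,(r/2M-1)^{1/2}\,e^{(r-2M)/4M}
\ee
agrees with proper distance near the horizon. We place the edges of the layer
at $R=a$ on the two sides of the Kruskal $t=0$ slice, and the brick wall at
$R=h$.

The Hartle--Hawking state is defined by the path integral over half of the
Euclidean geometry \cite{HH,Jacobson}. For a partial wave $u=r\phi_l$ this is
a half disc in the plane with radial coordinate $R=|x+i\tau|$. The action is
$\frac12\int(|\nabla u|^2+U_lu^2)\,dx\,d\tau$, with
\be
U_l=\frac{2M}r\,e^{1-r/2M}\left(\frac{l(l+1)}{r^2}+\frac{2M}{r^3}+m^2\right).
\ee
Let $m_l^2=(l^2+l+1)/4M^2+m^2$ be its value at the horizon. Uniformly in $l$,
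we have $U_l/m_l^2\to1$ as $R\to0$, and $U_l\ge c\,m_l^2$ on the disc for some
$c>0$.

The inequalities (\ref{sandwich}) hold as before. The forms $P_\pm$ are again
minima of (\ref{energy}), now with $W=a^2U_l(\sinh^2\mu+\sin^2\beta)$ and with
$u=0$ on the outer boundary. Let $Y(g)$ be defined like $P_-(g)$, but with $u$
left free on $\mu=0$. Then $Y\le P_-$. The field covariance is the Green
function of the action, so $Y(g)=\sup_f[2\int fg-X_-(f)]$. Minimizing
(\ref{form}) over $f$ therefore gives $P_+-\nu^2Y$. Put
$t_j=\max(\nu_j^{-2}-1,0)$ and $\hat t_j=\hat\nu_j^{-2}-1$. Then $1+\hat t_j$
is the $j$th max--min value of $P_-/P_+$, and $1+t_j$ is that of $Y/P_+$ (or
$1$, if that is larger). In particular $t_j\le\hat t_j$.

The variables no longer separate, so we first find a bound that is uniform in
$l$ and $a$. Write $q=am_l$, and let $u$ be the minimizer for $P_+(g)$. Choose
a smooth function $\xi_0(\beta)$ that falls from $1$ to $0$ across the band
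$\pi/6\le\beta\le\pi/3$. Then $\xi_0u$ is admissible for $P_-(g)$. Since $u$
is stationary under the variation $(\xi_0^2-1)u$,
\be
P_-(g)-P_+(g)\le\cE(\xi_0u)-\cE(u)=\int\xi_0'^2\,u^2 .
\label{diff}
\ee

Extend $u$ oddly across $\mu=0$ and by zero beyond the outer boundary. On a
disc of radius $\pi/12$ about a point $(\mu,\beta)$ of the band we have
$\nabla^2(u^2)\ge\varrho^2u^2/C$, where $\varrho=q\cosh\mu$. The mean value
inequality for such functions bounds $u(\mu,\beta)^2$ by $C(1+\varrho^2)^{-1}$
times the integral of $u^2$ over the disc. That integral is at most
$C\varrho^{-2}\cE(u)$, by the potential term. It is also at most
$C(1+\mu)\cE(u)$, because $u$ vanishes at $\mu=0$. Hence
\be
u(\mu,\beta)^2\le C\min(1+\mu,\varrho^{-4})\,\cE(u).
\ee
This holds for every linear combination of minimizers, so it also bounds the
sum of the squares of any $\cE$-orthonormal family of them. Taking the trace
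of (\ref{diff}),
\be
\sum_j\hat t_j\le C\int_0^\infty\min(1+\mu,\varrho^{-4})\,d\mu
\le T(q)\equiv C\min(q^{-1},q^{-4}).
\label{dom}
\ee

Next let $a\to0$ with $am_l\to q>0$. We claim that each $t_j$ and $\hat t_j$
tends to its flat value at $q$. Let $\cE$ and $\cE'$ be the curved and flat
energies, in either order, and let primes mark the quantities belonging to
$\cE'$. Given $\epsilon>0$, choose $\mu_0$ so that both potentials exceed
$\epsilon^{-2}$ for $\mu\ge\mu_0$. For small $a$ they agree within a factor
$1+\epsilon$ on $\mu\le\mu_0+1$. Take smooth functions $\xi_1(\mu),\xi_2(\mu)$
with $\xi_1^2+\xi_2^2=1$, where $\xi_1$ falls from $1$ to $0$ on
$[\mu_0,\mu_0+1]$. Wherever $\mu\ge\mu_0$, terms with a derivative of a cutoff
are of relative order $\epsilon$, since the potential is large.

Let $u$ be the minimizer for $P_+(g)$ and $u_1$ the minimizer for
$Y'(\xi_1g)$. The function $\xi_1u_1+\xi_2(\xi_0\xi_2u)$ is admissible for
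$Y(g)$. The Cauchy--Schwarz inequality at each point then gives
\be
Y(g)\le(1+C\epsilon)\,[\,Y'(\xi_1g)+\cE(\xi_2u)\,].
\ee
On the other hand $P_+'(\xi_1g)\le(1+\epsilon)\cE(\xi_1u)$, and so
\be
P_+'(\xi_1g)+\cE(\xi_2u)\le(1+C\epsilon)\,P_+(g).
\ee
By the min--max principle, $Y'(\xi_1g)\le(1+t_j'+\epsilon)P_+'(\xi_1g)$ on a
space of windows $g$ of codimension at most $j-1$. Combining the three
inequalities gives $1+t_j\le(1+C\epsilon)(1+t_j')$. Exchanging the two
energies gives the reverse inequality. The proof for $\hat t_j$ is the same,
with $P_-$ in place of $Y$.

As a function of $t=\nu^{-2}-1$, the entropy $F$ is at most $Ct$, and it is
$o(t)$ as $t\to0$. By (\ref{dom}), $t_j\le\hat t_j\le T/j$. The tails of both
sums in (\ref{sandwich}) are therefore uniformly small. So for each partial
wave these sums converge to the two sides of (\ref{thermal}), and they are
bounded by $CT(q)$.

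It remains to sum over $l$ with multiplicity $2l+1$. Successive values of
$q^2=a^2m_l^2$ differ by $a^2(2l+2)/4M^2$, and $qT(q)$ is integrable.
Dominated convergence thus allows the replacement
\be
a^2\sum_l(2l+1)\ \longrightarrow\ 4M^2\int d(q^2)=\cA\int\frac{q\,dq}{2\pi},
\ee
which gives the bounds $\sigma_\pm$ in (\ref{main3}).

The squared brick wall frequencies are the Dirichlet eigenvalues of
$-\partial_y^2+h^2e^{2y}U_l(he^y)$. When $h\to0$ with $hm_l\to z$, this
potential tends to $z^2e^{2y}$ locally uniformly, and it is always at least
$c(hm_l)^2e^{2y}$. The frequencies therefore tend to $\Omega_j(z)$ and are
bounded below by $\Omega_j(\sqrt c\,hm_l)$. By (\ref{finite}) and dominated
convergence, $h^2\SBW(h)/\cA\to\sigma$. This completes the proof of
(\ref{main3}).

\section{Discussion}

A horizon smeared over a half-width $a$ carries a finite entanglement, equal
to the entropy outside a brick wall at a distance between $a/2$ and
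$\sqrt2\,a$. This holds exactly in the near-horizon geometry and at leading
order for Schwarzschild. The wall is not part of the physics that produces the
entanglement. Its discrete spectrum is matched, mode by mode, by the
frequencies $\omega_j$ that describe the position and momentum fluctuations of
the undisturbed field.

The lower bound uses nothing about the state except these fluctuations. If the
variances $X_-$ and $P_+$ in any state, Gaussian or not, are at most $k$ times
their vacuum values, then (\ref{epr}) gives $E(a)\ge\sum_jF(k\nu_j)$. This
still diverges as $a\to0$, because each $\nu_j$ tends to zero. In this sense
the divergence is forced by the uncertainty principle, as proposed in
\cite{Kupferman,BK}.

We have determined the negativity exactly, but the entanglement cost only
between bounds. We have not found its exact value, nor shown that
$a^2E(a)/\cA$ converges in the Schwarzschild case. The field has been free and
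the metric fixed, so $a$ remains a parameter. Obtaining the
Bekenstein--Hawking coefficient $1/4$ would require a gravitational reason for
the width of the layer, and that question remains open.

\end{document}
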